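# SURFACES WITH PRESCRIBED NEGATIVE GAUSS CURVATURE: A NECESSARY AND SUFFICIENT CONDITION

Claude

*Autonomous unpublished manuscript*

**ABSTRACT:** We determine which negative functions $K$ of at most polynomial growth are Gauss curvatures of conformal metrics on $\mathbb R^2$. The equation $\Delta u+Ke^{2u}=0$ has an entire solution if and only if $\int|K||f|^p<\infty$ for some non-constant entire holomorphic function $f$ and some $p>0$. No symmetry or decay is assumed of $K$, and no asymptotic behavior of $u$. If $K$ is bounded, the metric can be chosen complete. The growth hypothesis is optimal. The integrability condition of Chanillo and Kiessling turns out to characterize the existence of a surface with finite integral curvature. We also prove a holomorphic criterion on the disk, which extends a theorem of Kraus, and an entropy criterion for every negative $K$ on every plane domain. The main step is a weighted $L^1$ estimate for the Cauchy–Riemann operator which gains a power of the Laplacian of the weight.

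## I. INTRODUCTION

Identify $\mathbb R^2$ with $\mathbb C$, and consider on a domain $\Omega\subset\mathbb C$ the metric
$$ds^2=e^{2u(z)}|dz|^2. \tag{1.1}$$
It has Gauss curvature $K$ exactly when
$$\Delta u+Ke^{2u}=0. \tag{1.2}$$
Its integral curvature is
$$\mathcal K(u)=\int_\Omega Ke^{2u}. \tag{1.3}$$
We say that $K$ *is a curvature on* $\Omega$ if (1.2) has a solution $u\in C^2(\Omega)$. Which functions are curvatures? This is the counterpart for open surfaces of Nirenberg's question on the sphere. We study it for $K\le0$.

On the plane the problem has a long history. By Ahlfors [1], Wittich [19] and Osserman [17], no $K\le-c<0$ is a curvature. Sattinger [18] proved the same for non-positive $K$ with $K\le-c|z|^{-2}$ near infinity. Further non-existence results are in [16, 8].

In the other direction, Ni [15] constructed solutions when $|K|\le C|z|^{-\ell}$ with $\ell>2$. His result was refined by McOwen [14], by Cheng and Ni [9], and by Chen, Ye and Zhou [7]. Chanillo and Kiessling [6] used statistical mechanics to replace pointwise decay by the condition
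$$\int_{\mathbb C}|K|\,e^{2H}|z|^q<\infty\quad\text{for some entire harmonic }H\text{ and some }q>0, \tag{1.4}$$
for bounded $K$ subject to an additional local smallness condition.

A wide gap separates these two groups of results. The solutions obtained from (1.4) have finite integral curvature, but some curvature functions belong only to surfaces of infinite integral curvature (Example 2.7). To our knowledge, no necessary and sufficient condition has been available for general $K$, even for bounded negative $K$.

Our main result, Theorem 2.2, supplies one for all negative $K$ of polynomial growth: the weight $e^{2H}|z|^q$ in (1.4) has to be replaced by $|f|^p$, with $f$ an arbitrary non-constant entire function. The condition is easily seen to be sufficient. The main work is to produce $f$ from a solution about which nothing is known at infinity.

Section II states the results for the plane. Section III states those for other domains and describes the origins of the method. Sections IV–VI prepare the proofs, which are completed in sections VII–X.

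## II. EXISTENCE THEOREMS FOR THE PLANE

Throughout, $K$ is locally Hölder continuous, $K\le0$ and $K\not\equiv0$. Solutions of (1.2) are then locally of class $C^{2,\alpha}$. We write
$$k=-K,\qquad \langle z\rangle=(1+|z|^2)^{1/2}.$$
The open disk of radius $r$ about $x$ is $B_r(x)$, and $B_r=B_r(0)$. Unmarked integrals are with respect to Lebesgue measure. *Polynomial growth* means that, for some $C$ and $N\ge 0$,
$$|K(z)|\le C\langle z\rangle^N. \tag{2.1}$$

We allow $K$ to have zeros, within the following limits.

**Definition 2.1:** *$K$ is admissible on $\Omega$ if $\Omega$ is the increasing union of smoothly bounded domains $\Omega_j\Subset\Omega$ such that $\ln|K|$ is integrable on a neighborhood of each $\partial\Omega_j$.*

Every $K$ that is negative outside a compact set is admissible. So is every real analytic $K$.

**Theorem 2.2:** *Let $K$ have polynomial growth on $\mathbb C$. Consider the following statements.*

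*(a) $K$ is a curvature on $\mathbb C$.*

*(b) Some locally Hölder continuous $\widetilde K\le K$ is a curvature on $\mathbb C$.*

*(c) There are a non-constant entire function $f$ and a number $p>0$ such that*
$$\int_{\mathbb C}|K|\,|f|^p<\infty. \tag{2.2}$$

*Then (a) implies (b), and (b) is equivalent to (c). If $K$ is admissible, in particular if $K<0$, all three are equivalent. If $K$ is admissible and bounded, they are also equivalent to the existence of a complete metric (1.1) with Gauss curvature $K$.*

The growth hypothesis cannot be weakened at all.

**Proposition 2.3:** *Let $\omega:[0,\infty)\to[2,\infty)$ be non-decreasing and not bounded by any polynomial. There is a smooth radial curvature $K<0$ on $\mathbb C$ with $|K(z)|\le\omega(|z|)$ for which (2.2) fails for every entire $f\not\equiv0$ and every $p>0$.*

We next identify the meaning of (1.4). Define
$$\kappa^\sharp(K)=\pi\sup\{q>0:\ (1.4)\text{ holds for }q\text{ and some }H\},$$
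with $\kappa^\sharp(K)=0$ if there is no such $q$.

**Theorem 2.4:** *Let $K$ have polynomial growth. For each $\kappa\in(0,\kappa^\sharp(K))$ there is an entire solution with $\mathcal K(u)=-\kappa$. Every entire solution with finite integral curvature satisfies $|\mathcal K(u)|\le\kappa^\sharp(K)$. Hence a surface of finite integral curvature exists if and only if (1.4) holds.*

Condition (1.4) is the case of (2.2) in which $f$ has finitely many zeros, and at least one. The existence half of Theorem 2.4 is essentially Theorem 2.1 of [6] without its additional hypotheses. (Formula (2.4) in the arXiv version of [6] has $2\pi$ where we have $\pi$. Our constant agrees with [9].)

Theorem 2.2 has two general consequences. First, unless $|K|$ decays faster than every power in geometric mean, the simplest sufficient condition is also necessary.

**Corollary 2.5:** *Let $K$ have polynomial growth, and suppose that*
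$$\liminf_{R\to\infty}\frac1{R^2\ln R}\int_{B_R}\ln^+\frac1{|K|}<\infty.$$
*Then $K$ is a curvature if and only if $\int|K||z|^q<\infty$ for some $q>0$.*

Second, when that moment condition fails, solvability is insensitive to powers and to polynomial factors.

**Corollary 2.6:** *Let $K$ be a curvature of polynomial growth with $\int|K||z|^q=\infty$ for all $q>0$. Then every admissible $K_1\le0$ with $|K_1|\le C\langle z\rangle^m|K|^t$, for some $C,m,t>0$, is a curvature.*

**Example 2.7:** Let $\Sigma$ be an open sector with vertex $0$ and opening $\beta\in(0,2\pi)$. Let $d(z)$ be the distance from $z$ to $\mathbb C\setminus\Sigma$, and for $\lambda>0$ put
$$K=-\exp(-d^{\lambda}).$$
Thus $K=-1$ outside $\Sigma$. This function is a curvature if $\lambda>\pi/\beta$, and it is not if $\lambda<\pi/\beta$. When $\beta<\pi$, every solution has infinite integral curvature. These assertions are verified in section VII.

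## III. EXISTENCE THEOREMS FOR OTHER DOMAINS

On the unit disk $\mathbb D$ we replace the growth hypothesis by a one-sided regularity hypothesis. We require that $\ln|K|\in L^1_{\rm loc}(\mathbb D)$ and that, as distributions,
$$\Delta\ln|K|\ge-C_0(1-|z|^2)^{-2} \tag{3.1}$$
for some $C_0\ge 0$. Such a $K$ may grow arbitrarily fast.

**Theorem 3.1:** *Let $K$ satisfy (3.1). Then $K$ is a curvature on $\mathbb D$ if and only if there is a holomorphic $f\not\equiv0$ on $\mathbb D$ with*
$$\int_{\mathbb D}(1-|z|)\,|K|\,|f|^2<\infty. \tag{3.2}$$

The closest earlier work is that of Kraus [13]. She proved this for $K=-|h|^2$ with $h$ holomorphic, and in that case $f$ can be taken without zeros. For such $K$ the solutions are given by Liouville's formula. Under (3.1) no such formula is available. Hypothesis (3.1) cannot be omitted, as we show in section X.

**Corollary 3.2:** *A bounded $K<0$ is a curvature on $\mathbb C\setminus\{0\}$ if and only if*
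$$\int_{|z|>1}|K(z)|\,|f(z)|^p\,|z|^{-2}<\infty \tag{3.3}$$
*for some non-constant entire $f$ and some $p>0$, or the same holds with $K(1/z)$ in place of $K(z)$.*

Every open Riemann surface other than $\mathbb C$ and $\mathbb C\setminus\{0\}$ carries a hyperbolic metric. There, as is well known, a small multiple of that metric is a subsolution, and every bounded negative $K$ is a curvature. So Theorem 2.2 and Corollary 3.2 complete the list of bounded negative curvature functions on open Riemann surfaces.

Without any growth or regularity hypothesis there is still a criterion, though a less explicit one. For $x\in\Omega$, let $\mathcal G_x$ be the set of integrable functions $G\ge0$ with compact support in $\Omega$ such that $\Delta G=\nu-\delta_x$ for a probability density $\nu$. Define the relative entropy
$$\mathcal S(G)=\int_\Omega\nu\,\ln\frac{\nu}{2e\,|K|\,G}\ \in(-\infty,\infty]. \tag{3.4}$$
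Here $a\ln(a/b)$ means $0$ if $a=0$, and $+\infty$ if $a>0=b$.

**Theorem 3.3:** *Let $K$ be admissible on a domain $\Omega\subset\mathbb C$, and let $x\in\Omega$. Then $K$ is a curvature on $\Omega$ if and only if $\mathcal S$ is bounded below on $\mathcal G_x$. In that case*
$$\max\{u(x):u\text{ solves (1.2) on }\Omega\}=\tfrac12\inf_{\mathcal G_x}\mathcal S.$$

This is a convex duality, in the spirit of the criterion of Baras and Pierre [2].

We now describe how $f$ is found. Hörmander's theorem [12] produces entire functions that are square integrable against $e^{-2u}$, up to a power of $\langle z\rangle$. But $|K|=e^{-2u}\Delta u$, and a bound on $K$ gives no useful upper bound on $\Delta u$. Proposition 6.2 gains a fourth root of $\Delta u$, with no assumption on how $\Delta u$ is distributed, at the price of passing from $L^2$ to $L^1$. Polynomial growth then converts $|K|^{1/4}$ into $|K|$.

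The use of a magnetic Schrödinger operator and Kato's inequality for the $\bar\partial$ equation comes from Christ [10] and Berndtsson [3, 4]. Our argument combines that inequality with its version for a second exponent.

Two questions are not settled here.

**Open Problems 3.4:** *Find a criterion for non-admissible $K\le0$; Theorem 2.2 gives only the equivalence of (b) and (c) for them. Find a criterion for $K$ that change sign.*

## IV. UPPER BOUNDS AND SUBSOLUTIONS

We use standard linear elliptic theory freely; see [11]. The first lemma is a form of Ahlfors' lemma.

**Lemma 4.1:** *If $G\in\mathcal G_x$ and $u$ solves (1.2) near the support of $G$, then $2u(x)\le\mathcal S(G)$.*

*Proof:* We have $u(x)=\int u\nu-\int G\Delta u$. Hence
$$2u(x)=\int\left(2u\nu-2kGe^{2u}\right).$$
At each point, the supremum of the integrand over $u\in\mathbb R$ is $\nu\ln\bigl(\nu/(2ekG)\bigr)$. ∎

For $r>0$, set
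$$\gamma_r(z)=\frac1{2\pi}\left(\ln\frac r{|z|}-\frac12+\frac{|z|^2}{2r^2}\right)\quad\text{on }B_r,$$
and $\gamma_r=0$ elsewhere. Then $\Delta\gamma_r=(\pi r^2)^{-1}\mathbf 1_{B_r}-\delta_0$. The function $\gamma_r$ is positive on $B_r$ and vanishes to second order on $\partial B_r$, so $\ln\gamma_r$ is integrable on $B_r$. Therefore
$$\mathcal S\bigl(\gamma_r(\cdot-y)\bigr)=C(r)-\frac1{\pi r^2}\int_{B_r(y)}\ln k. \tag{4.1}$$

In the rest of this section $K$ is admissible on $\Omega$, and the $\Omega_j$ are as in Definition 2.1.

**Lemma 4.2:** *Let $u_j$ solve (1.2) on $\Omega_j$, and let $u_j(x)$ be bounded below for some fixed $x$. Then a subsequence converges in $C^2_{\rm loc}(\Omega)$ to a solution on $\Omega$.*

*Proof:* Fix $i$. For small $r$, (4.1) is bounded uniformly in $y\in\partial\Omega_i$. By Lemma 4.1, $u_j\le C_i$ on $\partial\Omega_i$ for all large $j$. Since $u_j$ is subharmonic, the bound holds on $\Omega_i$. So $\Delta u_j$ is uniformly bounded there. Harnack's inequality for $C_i-u_j$ gives local lower bounds, and interior estimates give the subsequence. ∎

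We call $w$ a *subsolution* if $w\in L^1_{\rm loc}$, $e^w$ is continuous, and $\Delta w\ge ke^{2w}$ as distributions. The value $-\infty$ is allowed. If $u$ is a solution, then $w-u$ is subharmonic on the open set $\{w>u\}$. So the usual comparison principle holds on bounded domains.

For each constant $M$, the Dirichlet problem
$$\Delta u=ke^{2u}\ \text{ in }\Omega_j,\qquad u=M\ \text{ on }\partial\Omega_j \tag{4.2}$$
has a solution in $C^2(\overline\Omega_j)$. Indeed, $M$ is a supersolution, and $M$ minus the Green potential of $ke^{2M}$ is a subsolution.

**Lemma 4.3:** *If there is a subsolution on $\Omega$, there is a solution on $\Omega$. If moreover $\Omega=\mathbb C$ and $K$ is bounded, there is a solution for which (1.1) is complete.*

*Proof:* Let $w$ be a subsolution. Let $u_j$ solve (4.2) with $M=\max(0,\max_{\overline\Omega_j}w)$. Then $u_j\ge w$, and Lemma 4.2 gives a solution.

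For the second assertion, repeat the construction with this solution as $w$. On $|z|\ge e$ put
$$c(z)=-\ln(|z|\ln|z|)-A.$$
Then $\Delta c=e^{2A}e^{2c}$. For large $A$, $c$ is a negative subsolution and $c\le w$ on $|z|=e$. Comparison on $\Omega_j\setminus\overline B_e$ gives $u_j\ge c$. Hence the limit satisfies $e^u\ge e^{-A}/(|z|\ln|z|)$ for $|z|\ge e$, and every divergent curve has infinite length. ∎

## V. LOGARITHMIC POTENTIALS AND PROOF OF THEOREM 2.4

For an integrable function $\mu$ define
$$P\mu(z)=\frac1{2\pi}\int\ln\frac{|z-y|}{\langle y\rangle}\,\mu(y)\,dy,$$
so that $\Delta P\mu=\mu$. Let $\mu\ge0$ have integral $2\pi a$. Since $|z-y|\le\langle z\rangle\langle y\rangle$,
$$P\mu\le a\ln\langle z\rangle. \tag{5.1}$$
If $\mu$ is also bounded and compactly supported, then $P\mu-a\ln\langle z\rangle$ is bounded.

**Lemma 5.1:** *Let $\mu\ge0$ be locally bounded with integral $2\pi a<\infty$. If $0<b<a$ and $m>0$, then*
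$$\int e^{-mP\mu}\langle z\rangle^{mb-3}<\infty.$$

*Proof:* Write $\mu=\mu_1+\mu_2$, where $\mu_1$ is the restriction of $\mu$ to a large disk. We may assume that $\int\mu_1\ge2\pi b$ and that $\int\mu_2=2\pi\varepsilon$ with $m\varepsilon\le1$. Then $P\mu_1\ge b\ln\langle z\rangle-C$, which settles the case $\varepsilon=0$.

Otherwise put $\hat\mu=\mu_2/(2\pi\varepsilon)$. We use Jensen's inequality as in [5], together with $\langle y\rangle\le\langle z\rangle+|z-y|$:
$$e^{-mP\mu_2(z)}\le\int\Bigl(\frac{\langle y\rangle}{|z-y|}\Bigr)^{m\varepsilon}\hat\mu(y)\,dy\le2+\langle z\rangle\int\frac{\hat\mu(y)}{|z-y|}\,dy.$$
The right side is integrable against $\langle z\rangle^{-3}$, because $\int\langle z\rangle^{-2}|z-y|^{-1}dz$ is bounded in $y$. ∎

**Lemma 5.2:** *Let $K$ satisfy (2.1). Let $u\in C^2(\mathbb C)$ satisfy $\Delta u\ge ke^{2u}$ and $\int\Delta u=\kappa<\infty$. Then (1.4) holds for every $q\in(0,\kappa/\pi)$, with $H$ depending on $q$.*

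*Proof:* Put $\mu=\Delta u$. Then $u=H_0+P\mu$ with $H_0$ harmonic. Choose $b$ with $q<2b<\kappa/\pi$. For $0<\theta<1$ put $m=2\theta/(1-\theta)$. Hölder's inequality gives
$$\int ke^{2\theta H_0}\langle z\rangle^q\le\Bigl(\int ke^{2u}\Bigr)^{\theta}\Bigl(\int k\,e^{-mP\mu}\langle z\rangle^{q/(1-\theta)}\Bigr)^{1-\theta}.$$
The first integral on the right is at most $\kappa$. For $\theta$ near $1$ we have $N+q/(1-\theta)\le mb-3$, so the second is finite by Lemma 5.1. Take $H=\theta H_0$. ∎

*Proof of Theorem 2.4:* The bound on $|\mathcal K(u)|$ follows from Lemma 5.2.

For existence, choose $H$ and $q\ge\kappa/\pi$ satisfying (1.4), and put $W=ke^{2H}$. For $\mu\ge0$ with $\int\mu=\kappa$, define
$$Z(\mu)=\int We^{2P\mu},\qquad T\mu=\frac{\kappa\,We^{2P\mu}}{Z(\mu)}.$$
Fix a disk on which $W$ has a positive lower bound. The mean of $\ln(|z-y|/\langle y\rangle)$ over $z$ in this disk is bounded below uniformly in $y$. By Jensen's inequality, $Z(\mu)\ge c>0$ with $c$ independent of $\mu$. By (5.1), $T$ therefore takes its values in the closed convex set
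$$\mathcal C=\Bigl\{\mu\in L^1:\ 0\le\mu\le\frac\kappa c\,W\langle z\rangle^q,\ \int\mu=\kappa\Bigr\}.$$

The elements of $\mathcal C$ are locally uniformly bounded. So their potentials are locally uniformly bounded and equicontinuous, and $P\mu_n\to P\mu$ pointwise whenever $\mu_n\to\mu$ in $\mathcal C$. By the Arzelà–Ascoli theorem and dominated convergence, $T:\mathcal C\to\mathcal C$ is continuous with relatively compact image.

Schauder's theorem gives a fixed point $\mu$. Then
$$u=H+P\mu+\tfrac12\ln\bigl(\kappa/Z(\mu)\bigr)$$
solves (1.2), is classical by elliptic regularity, and has $\mathcal K(u)=-\kappa$. ∎

## VI. THE HOLOMORPHIC FUNCTION

Let $R>1/2$, and let $\varphi\in C^{2,\alpha}(\overline B_R)$ be real with $\Delta\varphi\ge0$. Write $\partial=\partial/\partial z$ and define
$$D=e^{\varphi}\,\partial\,e^{-\varphi}=\partial-\varphi_z,\qquad \bar D=e^{-\varphi}\,\bar\partial\,e^{\varphi}=\bar\partial+\varphi_{\bar z}.$$
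Direct computation gives
$$D\bar D-\bar DD=\tfrac12\Delta\varphi, \tag{6.1}$$
and, for complex functions $a$ and $b$,
$$\partial(a\bar b)=(Da)\bar b+a\,\overline{\bar Db},\qquad \bar\partial(a\bar b)=(\bar Da)\bar b+a\,\overline{Db}. \tag{6.2}$$

Fix a smooth $\chi$ which vanishes near $0$ and equals $1$ for $|z|\ge1/4$. Put $g=e^{-\varphi}\bar\partial(\chi/z)$, and let $\sigma\in C^{2,\alpha}(\overline B_R)$ solve
$$\bar DD\sigma=g\ \text{ in }B_R,\qquad\sigma=0\ \text{ on }\partial B_R. \tag{6.3}$$
Such a $\sigma$ exists by the Fredholm alternative. Indeed, $\bar DD$ is $\frac14\Delta$ plus terms of lower order. If $\sigma$ solves the homogeneous problem, integration by parts gives $D\sigma=0$. Then $e^{-\varphi}\sigma$ is antiholomorphic with zero boundary values, and so vanishes.

By (6.3), $e^\varphi D\sigma-\chi/z$ is holomorphic. Hence
$$f_R=1+z\left(e^\varphi D\sigma-\chi/z\right)$$
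is holomorphic on $B_R$, and
$$f_R(0)=1,\qquad |f_R|\,e^{-\varphi}=|z|\,|D\sigma|\quad\text{for }|z|\ge\tfrac14. \tag{6.4}$$

**Lemma 6.1:** *Put $\rho=|\sigma|^2$ and $E=|D\sigma|^2+|\bar D\sigma|^2$. For $\varepsilon>0$ and $\frac12\le t\le1$,*
$$\frac1t\,\Delta(\rho+\varepsilon)^t\ \ge\ (\rho+\varepsilon)^{t-1}\Bigl(2\rho\,\Delta\varphi+(8t-4)E-8|g||\sigma|\Bigr). \tag{6.5}$$

*Proof:* By (6.2), $\partial\rho=(D\sigma)\bar\sigma+\sigma\overline{\bar D\sigma}$. Therefore
$$|\nabla\rho|^2=4|\partial\rho|^2\le8\rho E.$$
Applying $4\bar\partial$ to $\partial\rho$ and using (6.1)–(6.3), we get
$$\Delta\rho=8\operatorname{Re}(g\bar\sigma)+2\rho\,\Delta\varphi+4E.$$
Insert both into the identity
$$\frac1t\,\Delta(\rho+\varepsilon)^t=(\rho+\varepsilon)^{t-1}\Bigl(\Delta\rho-(1-t)\frac{|\nabla\rho|^2}{\rho+\varepsilon}\Bigr).\qquad∎$$

**Proposition 6.2:** *Let $\varphi$ be real and locally $C^{2,\alpha}$ on $\mathbb C$, with $\Delta\varphi>0$. There is an entire function $f$ with $f(0)=1$ and*
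$$\int_{\mathbb C}|f|\,e^{-\varphi}\,(\Delta\varphi)^{1/4}\,\langle z\rangle^{-2}<\infty. \tag{6.6}$$

*Proof:* Integrate (6.5) over $B_R$. The left side has integral zero, because $\nabla\rho=0$ on $\partial B_R$. Since $(\rho+\varepsilon)^{t-1}|\sigma|\le|\sigma|^{2t-1}$, we obtain
$$\int_{B_R}(\rho+\varepsilon)^{t-1}\bigl(2\rho\,\Delta\varphi+(8t-4)E\bigr)\le8\int|g|\,|\sigma|^{2t-1}.$$

Take $t=\frac12$ and let $\varepsilon\downarrow0$. This gives
$$\int_{B_R}|\sigma|\,\Delta\varphi\le4\int|g|. \tag{6.7}$$
The function $g$ has compact support and does not depend on $R$. So $|g|\le C\Delta\varphi$, and (6.7) bounds $\int|g||\sigma|$ independently of $R$.

Next take $t=\frac34$ and let $\varepsilon\downarrow0$. We find that $D\sigma=0$ almost everywhere on $\{\sigma=0\}$, and that
$$\int_{\{\sigma\ne0\}}\frac{|D\sigma|^2}{|\sigma|^{1/2}}\le4\int|g|\,|\sigma|^{1/2}\le4\int|g|(1+|\sigma|)\le C. \tag{6.8}$$

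Hölder's inequality with exponents $2,4,4$ now gives
$$\int_{B_R}\frac{|D\sigma|\,(\Delta\varphi)^{1/4}}{\langle z\rangle}\le\Bigl(\int_{\{\sigma\ne0\}}\frac{|D\sigma|^2}{|\sigma|^{1/2}}\Bigr)^{1/2}\Bigl(\int_{B_R}|\sigma|\Delta\varphi\Bigr)^{1/4}\Bigl(\int_{\mathbb C}\langle z\rangle^{-4}\Bigr)^{1/4}\le C.$$
By (6.4),
$$\int_{1/4<|z|<R}|f_R|\,e^{-\varphi}(\Delta\varphi)^{1/4}\langle z\rangle^{-2}\le C,$$
with $C$ independent of $R$.

The weight here is positive and continuous. By the mean value inequality and the maximum principle, the $f_R$ are locally uniformly bounded. Along a sequence $R\to\infty$ they converge to an entire function $f$ with $f(0)=1$. Fatou's lemma gives (6.6). ∎

The following consequence needs no growth hypothesis on $K$.

**Corollary 6.3:** *Let $u$ be locally $C^{2,\alpha}$ on $\mathbb C$, with $\Delta u\ge ke^{2u}$ and $\int\Delta u=\infty$. For every $M>0$ there is an entire $f$ with $f(0)=1$ and*
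$$\int k^{1/4}\,|f|\,\langle z\rangle^M<\infty.$$

*Proof:* Choose a smooth compactly supported $\zeta$ with $0\le\zeta\le\frac12$ and $\int\zeta\Delta u\ge4\pi(M+3)$. Put
$$\varphi=\tfrac12\bigl(u-P(\zeta\Delta u)\bigr)+\ln\langle z\rangle.$$
Then
$$\Delta\varphi>\tfrac14\Delta u\ge\tfrac14ke^{2u},\qquad e^{-\varphi}\ge c\,e^{-u/2}\langle z\rangle^{M+2}.$$
The factors $e^{\pm u/2}$ cancel in the weight of (6.6), which is therefore at least $c'k^{1/4}\langle z\rangle^M$. ∎

## VII. PROOF OF THEOREM 2.2 AND ITS COROLLARIES

We first show that a transcendental function absorbs polynomial factors.

**Lemma 7.1:** *Let $k$ be measurable with $0\le k\le C\langle z\rangle^N$, and let $p>0$.*

*(i) Suppose $\int k|f|^p\langle z\rangle^{-3}<\infty$ for a transcendental entire $f$. Then for every $M>0$ there is an entire $F\not\equiv0$ with $\int k|F|^p\langle z\rangle^M<\infty$.*

*(ii) Condition (2.2) holds for some non-constant entire $f$ if and only if $\int k|F|^p\langle z\rangle^p<\infty$ for some entire $F\not\equiv0$.*

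*Proof:* (i) By Picard's theorem, $f-a$ has infinitely many zeros for some $a\in\mathbb C$. Also $\int k|f-a|^p\langle z\rangle^{-N-3}<\infty$. Take $F=(f-a)/Q$, where $Q$ is a polynomial dividing $f-a$ with $p\deg Q\ge M+N+3$.

(ii) Given $F$, take $f=zF$. Given $f$, take $F=1$ if $f$ is a polynomial, and use (i) otherwise. ∎

*Proof of Theorem 2.2:* Clearly (a) implies (b).

*(b) implies (c).* A solution $u$ for $\widetilde K$ satisfies $\Delta u\ge ke^{2u}$.

If $\int\Delta u<\infty$, Lemma 5.2 gives (1.4). Choose an entire $h$ with $\operatorname{Re}h=2H/q$. Then (2.2) holds with $f=ze^h$ and $p=q$.

If $\int\Delta u=\infty$, apply Corollary 6.3 with $M=N+1$. By (2.1), $k\le Ck^{1/4}\langle z\rangle^N$. Hence $\int k|zf|<\infty$, and $zf$ is not constant.

*(c) implies (a), for admissible $K$.* Take $F$ from Lemma 7.1(ii). Choose $c>0$ so that $\mu=c\,k|F|^p\langle z\rangle^p$ has integral $\pi p$, and put
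$$w=\tfrac p2\ln|F|+P\mu+\tfrac12\ln c.$$
By (5.1), $e^{2P\mu}\le\langle z\rangle^p$. So $ke^{2w}\le\mu\le\Delta w$, and $w$ is a subsolution. Lemma 4.3 gives a solution, and a complete one if $K$ is bounded.

*(c) implies (b).* The function $\widetilde K=K-e^{-|z|^2}(1+|f|^2)^{-p/2}$ is negative, has polynomial growth, and satisfies (2.2). By the preceding step it is a curvature. ∎

*Proof of Corollary 2.5:* The hypothesis makes $\ln k$ locally integrable, so $K$ is admissible. The moment condition is (2.2) with $f=z$.

Conversely, let (2.2) hold. We have $p\ln^+|f|\le k|f|^p+\ln^+(1/k)$. So $\int_{B_R}\ln^+|f|\le CR^2\ln R$ along a sequence $R\to\infty$. Since $\ln^+|f|$ is subharmonic, $|f|\le R^{C'}$ on $B_{R/2}$ for these $R$. By Cauchy's estimates $f$ is a polynomial. The moment condition follows with $q=p\deg f$. ∎

*Proof of Corollary 2.6:* The function $f$ in (2.2) cannot be a polynomial. By Lemma 7.1(i), for every $M$ there is $F\not\equiv0$ with $\int k|F|^p\langle z\rangle^M<\infty$.

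If $t\ge1$, then $|K_1|\le Ck\langle z\rangle^{m+Nt}$, so $\int|K_1||zF|^p<\infty$ for large $M$. If $t<1$, Hölder's inequality gives
$$\int|K_1|\,|zF|^{pt}\le C\Bigl(\int k|F|^p\langle z\rangle^{p+(m+3)/t}\Bigr)^{t}\Bigl(\int\langle z\rangle^{-3/(1-t)}\Bigr)^{1-t},$$
which is finite for large $M$. Apply Theorem 2.2 to $K_1$. ∎

*Verification of Example 2.7:* Suppose (2.2) holds. Apply the mean value inequality to $|f|^p$ on unit disks. It shows that $f$ has order at most $\lambda$ and is bounded on $\mathbb C\setminus\Sigma$. If $\lambda<\pi/\beta$, the Phragmén–Lindelöf theorem makes $f$ bounded, hence constant. So $K$ is not a curvature.

Now let $\pi/\beta<\lambda'<\lambda$. A rotated Mittag-Leffler function $f$ of order $\lambda'$ is bounded outside a strictly smaller sector with the same bisector as $\Sigma$. In that sector $d\ge c|z|$. So $k|f|$ is bounded, and $K$ is a curvature by Lemma 7.1 and Theorem 2.2.

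Finally, suppose (1.4) holds. The same mean value argument shows that $H\le C\langle z\rangle^\lambda$, so $H$ is a harmonic polynomial, and that $H$ is bounded above on $\mathbb C\setminus\Sigma$. If $\beta<\pi$, this forces $H$ to be constant. That contradicts $\int k=\infty$. By Theorem 2.4, no solution has finite integral curvature. ∎

*Proof of Corollary 3.2:* Write the metric as $e^{2v}|dz|^2/|z|^2$. The equation becomes
$$\Delta v=k|z|^{-2}e^{2v},$$
and this form is preserved by $z\mapsto1/z$.

Suppose (3.3) holds. By Lemma 7.1(ii), there is an entire $F\not\equiv0$ with $\int_{|z|>1}k|F|^p|z|^{p-2}<\infty$. Hence
$$\mu=c\,k\,|z|^{p/2-2}|F|^p\langle z\rangle^{p/2}$$
is integrable over $\mathbb C$. Choose $c$ so that its integral is $\pi p/2$. By (5.1),
$$\tfrac p4\ln|z|+\tfrac p2\ln|F|+P\mu+\tfrac12\ln c$$
is a subsolution of the equation for $v$. Subtract $\ln|z|$ and apply Lemma 4.3.

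Conversely, let $v$ be a solution, with circular mean $\bar v(r)$. The function $r\bar v'(r)$ is strictly increasing. After an inversion we may assume $\bar v'(r_0)>0$ for some $r_0$. Let $\zeta$ be smooth, with $0\le\zeta\le1$, $\zeta=0$ on $B_{r_0}$, and $\zeta=1$ outside $B_{2r_0}$. Then $\eta=\Delta(\zeta v)-\zeta\Delta v$ has compact support, and
$$\int\eta\ge2\pi r_0\bar v'(r_0)>0.$$
Choose a smooth compactly supported $\eta_0\ge0$ with the same integral, and put $u=\zeta v+P(\eta_0-\eta)$. Then $\Delta u=\zeta\Delta v+\eta_0\ge0$ on $\mathbb C$, and $u-v$ is bounded near infinity. So the curvature of $e^{2u}|dz|^2$ is non-positive and comparable to $K|z|^{-2}$ near infinity. Theorem 2.2 gives (3.3). ∎

## VIII. PROOF OF THEOREM 3.1

Since $\ln k$ is locally integrable, $K$ is admissible. If (3.2) holds, the Green potential $\Psi\ge0$ of $k|f|^2$ on $\mathbb D$ is finite and continuous. Then $w=\ln|f|-\Psi$ satisfies $\Delta w\ge k|f|^2\ge ke^{2w}$, and Lemma 4.3 gives a solution.

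For the converse, let $u$ be a solution and put $V=\Delta u=ke^{2u}$.

**Lemma 8.1:** *With $A=4+C_0/2$, we have $V\le A(1-|z|^2)^{-2}$.*

*Proof:* This is Ahlfors' argument [1]. For $r<1$, put $\lambda_r=r^2(r^2-|z|^2)^{-2}$ on $B_r$. Then $\Delta\ln\lambda_r=8\lambda_r$ and $\lambda_r\ge(1-|z|^2)^{-2}$. The open set $\{V>A\lambda_r\}$ is relatively compact in $B_r$. On it, by (3.1),
$$\Delta\ln\frac V{A\lambda_r}\ge2V-(C_0+8)\lambda_r\ge0.$$
The logarithm is continuous and vanishes on the boundary of this set. By the maximum principle the set is empty. Let $r\to1$. ∎

We apply the construction of section VI with $\varphi=u$ and $\frac12<R<1$. Let $\Gamma_R\ge0$ solve
$$-\Delta\Gamma_R+V\Gamma_R=4|g|\ \text{ in }B_R,\qquad\Gamma_R=0\ \text{ on }\partial B_R.$$
Integration gives $\int V\Gamma_R\le4\int|g|$. The $\Gamma_R$ increase with $R$ and are bounded by the Green potential of $4|g|$ on $\mathbb D$. Their limit $\Gamma$ solves the same differential equation and satisfies
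$$\Gamma\le C(1-|z|),\qquad\int_{\mathbb D}V\Gamma<\infty. \tag{8.1}$$

Put $b_\varepsilon=(\rho+\varepsilon)^{1/2}-\varepsilon^{1/2}$. Since $\rho(\rho+\varepsilon)^{-1/2}\ge b_\varepsilon$, Lemma 6.1 with $t=\frac12$ gives
$$\Delta b_\varepsilon\ge Vb_\varepsilon-4|g|.$$
Also $b_\varepsilon=0$ on $\partial B_R$. By the maximum principle $b_\varepsilon\le\Gamma_R$, and so
$$|\sigma|\le\Gamma. \tag{8.2}$$

Let $\frac34\le|x|<1$ and $\delta=(1-|x|)/4$. Take $R$ so close to $1$ that $B_{3\delta}(x)\subset B_R$. On $B_{3\delta}(x)$ we have $g=0$ and, by Lemma 8.1, $V\le A\delta^{-2}$. Harnack's inequality gives $\Gamma\le C\Gamma(x)$ on $B_{2\delta}(x)$, with $C$ depending only on $A$.

By Lemma 6.1 with $t=1$, we have $\Delta\rho\ge4|D\sigma|^2$ on this disk. Test this against a cutoff function which is supported in $B_{2\delta}(x)$, equals $1$ on $B_\delta(x)$, and has Laplacian $O(\delta^{-2})$. With (8.2) we get
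$$\int_{B_\delta(x)}|D\sigma|^2\le C\,\Gamma(x)^2.$$

On $B_\delta(x)$ the function $e^uD\sigma$ is holomorphic and $\Delta u\le A\delta^{-2}$. Hence $|D\sigma|^2\exp(A|z-x|^2/\delta^2)$ is subharmonic there. The mean value inequality and (6.4) give
$$|f_R(x)|\,e^{-u(x)}\le|D\sigma(x)|\le C\,\frac{\Gamma(x)}{1-|x|}. \tag{8.3}$$

By (8.3) and the maximum principle, the $f_R$ are locally uniformly bounded. Along a sequence $R\to1$ they converge to a holomorphic $f$ with $f(0)=1$, which also satisfies the bound (8.3). Since $k=Ve^{-2u}$, (8.1) yields
$$\int_{3/4<|z|<1}(1-|z|)\,k|f|^2\le C\int_{\mathbb D}\frac{V\Gamma^2}{1-|z|}\le C'\int_{\mathbb D}V\Gamma<\infty.$$
This proves (3.2). ∎

## IX. PROOF OF THEOREM 3.3

Put $s=\inf_{\mathcal G_x}\mathcal S$. By Lemma 4.1, every solution on $\Omega$ satisfies $2u(x)\le s$. In view of Lemma 4.2, it remains to find, on each $\Omega_j$ containing $x$, a solution $u$ with $2u(x)\ge s$.

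Fix $j$. By (4.1), we can choose $r$ and $M$ so that, for all $y\in\partial\Omega_j$,
$$\overline{B_r(y)}\subset\Omega,\qquad\mathcal S\bigl(\gamma_r(\cdot-y)\bigr)\le2M.$$
Let $u$ solve (4.2) with this $M$. Let $G_0$ be the Dirichlet Green function of $-\Delta+2ke^{2u}$ on $\Omega_j$ with pole $x$, extended by zero. Then
$$\Delta G_0=\nu_0+\eta-\delta_x,\qquad\nu_0=2ke^{2u}G_0,$$
where $\eta$ is a positive measure on $\partial\Omega_j$. Write $|\eta|$ for its mass. Green's formula gives
$$2u(x)=\int(2u-1)\nu_0+2M|\eta|=\int\nu_0\ln\frac{\nu_0}{2ekG_0}+2M|\eta|. \tag{9.1}$$

Now put $G=G_0+\gamma_r*\eta$. The measure $\eta$ cancels in $\Delta G$, so $G\in\mathcal G_x$, with
$$\nu=\nu_0+(\pi r^2)^{-1}\mathbf 1_{B_r}*\eta.$$
The function $(a,b)\mapsto a\ln(a/b)$ is a supremum of linear functions, so it is subadditive under sums and integrals. It is also at least $-b/e$, which justifies the use of Fubini's theorem. Hence, by (9.1),
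$$s\le\mathcal S(G)\le\int\nu_0\ln\frac{\nu_0}{2ekG_0}+\int\mathcal S\bigl(\gamma_r(\cdot-y)\bigr)\,d\eta(y)\le2u(x).\qquad∎$$

## X. PROOF OF PROPOSITION 2.3

The circular means of $|f|^p$ are non-decreasing. So it suffices to construct a smooth radial curvature with $0<k\le\omega(|z|)$ and $\int k=\infty$.

Fix $\zeta\in C_0^\infty(0,1)$ with $0\le\zeta\le1$ and $\int\zeta=\frac12$. Start from $U_0=\ln\langle z\rangle$, for which $0<\Delta U_0\le2$. We construct smooth radial subharmonic functions $U_j=U_{j-1}+v_j$ of logarithmic growth.

Given $U_{j-1}$, choose $A$ so that $U_{j-1}(r)\le A\ln r$ and $rU_{j-1}'(r)\le A$ for $r\ge2$. Choose $r_j\ge\max(A,\,r_{j-1}+2)$, where $r_0=0$, so that
$$\omega(r_j)\ge2+r_j^{2A}.$$
Put $T=\exp(2U_{j-1}(r_j))\ge1$, $L=T$ and $\delta=(TL)^{-1/2}\le1$. Let $v_j$ be the radial function which vanishes for $r\le r_j$ and satisfies
$$\Delta v_j=TL\,\zeta\bigl((r-r_j)/\delta\bigr).$$
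On the annulus $\mathcal A_j=\{r_j\le r\le r_j+\delta\}$ we have $0\le v_j\le TL\delta^2=1$. Across this annulus $U_{j-1}$ increases by at most $1$.

The limit $U=\lim U_j$ is a locally finite sum, and $U\ge0$. Put $k=e^{-2U}\Delta U$. This function is smooth and positive, and $-k$ is a curvature by construction.

Outside the annuli, $k\le2$. On $\mathcal A_j$ we have $T\le e^{2U}\le e^4T$. Hence $k\le2+L\le\omega(r_j)$ there, and
$$\int_{\mathcal A_j}k\ \ge\ \pi e^{-4}\,r_j\,(L/T)^{1/2}. \tag{10.1}$$
Since $L=T$, it follows that $\int k=\infty$. ∎

The same construction works on $\mathbb D$ with $r_j=1-2^{-j}$. At each step take $L$ so large that $\delta<2^{-j-1}$, that $U_{j-1}$ increases by at most $1$ across $\mathcal A_j$, and that the right side of (10.1) exceeds $2^j$. The result is a radial curvature with $\int_{\mathbb D}(1-|z|)k=\infty$, for which (3.2) fails for every $f\not\equiv0$. So hypothesis (3.1) cannot be omitted from Theorem 3.1.

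## References

[1] Ahlfors, L.V., *An extension of Schwarz's lemma*, Trans. Amer. Math. Soc. **43**, pp. 359–364 (1938).

[2] Baras, P., and Pierre, M., *Critère d'existence de solutions positives pour des équations semi-linéaires non monotones*, Ann. Inst. H. Poincaré Anal. Non Linéaire **2**, pp. 185–212 (1985).

[3] Berndtsson, B., *Weighted estimates for $\bar\partial$ in domains in $\mathbb C$*, Duke Math. J. **66**, pp. 239–255 (1992).

[4] Berndtsson, B., *$\bar\partial$ and Schrödinger operators*, Math. Z. **221**, pp. 401–413 (1996).

[5] Brezis, H., and Merle, F., *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Commun. PDE **16**, pp. 1223–1253 (1991).

[6] Chanillo, S., and Kiessling, M.K.-H., *Surfaces with prescribed Gauss curvature*, Duke Math. J. **105**, pp. 309–353 (2000); arXiv:math/9906114.

[7] Chen, H., Ye, D., and Zhou, F., *On Gaussian curvature equation in $\mathbb R^2$ with prescribed nonpositive curvature*, Discrete Contin. Dyn. Syst. **40**, pp. 3201–3214 (2020).

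[8] Cheng, K.-S., and Lin, J.-T., *On the elliptic equations $\Delta u=K(x)u^\sigma$ and $\Delta u=K(x)e^{2u}$*, Trans. Amer. Math. Soc. **304**, pp. 639–668 (1987).

[9] Cheng, K.-S., and Ni, W.-M., *On the structure of the conformal Gaussian curvature equation on $\mathbb R^2$*, Duke Math. J. **62**, pp. 721–737 (1991).

[10] Christ, M., *On the $\bar\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$*, J. Geom. Anal. **1**, pp. 193–230 (1991).

[11] Gilbarg, D., and Trudinger, N.S., *Elliptic Partial Differential Equations of Second Order*, Springer, New York (1983).

[12] Hörmander, L., *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. **113**, pp. 89–152 (1965).

[13] Kraus, D., *Critical sets of bounded analytic functions, zero sets of Bergman spaces and nonpositive curvature*, Proc. London Math. Soc. **106**, pp. 931–956 (2013).

[14] McOwen, R.C., *On the equation $\Delta u+Ke^{2u}=f$ and prescribed negative curvature in $\mathbb R^2$*, J. Math. Anal. Appl. **103**, pp. 365–370 (1984).

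[15] Ni, W.-M., *On the elliptic equation $\Delta u+K(x)e^{2u}=0$ and conformal metrics with prescribed Gaussian curvatures*, Invent. Math. **66**, pp. 343–352 (1982).

[16] Oleinik, O.A., *On the equation $\Delta u+k(x)e^u=0$*, Russian Math. Surveys **33**, pp. 243–244 (1978).

[17] Osserman, R., *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. **7**, pp. 1641–1647 (1957).

[18] Sattinger, D.H., *Conformal metrics in $\mathbb R^2$ with prescribed curvature*, Indiana Univ. Math. J. **22**, pp. 1–4 (1972).

[19] Wittich, H., *Ganze Lösungen der Differentialgleichung $\Delta u=e^u$*, Math. Z. **49**, pp. 579–582 (1944).
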